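# A short proof that dynamical couplings and mixed products are integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez recently proved that two Poisson structures on a product $M\times N$ are integrable whenever certain Lie algebroids $A_M$ and $A_N$ are. One is the coupling with a generalized dynamical $r$-matrix, and the other is the mixed product. His proof uses a Lie 2-group and the integration and composition of 2-shifted lagrangian structures. We show directly that the cotangent algebroid is a Lie subalgebroid of $A_M\times A_N$, so that integrability is inherited. We also give an elementary verification of his explicit symplectic groupoid.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional real Lie algebra with a quasitriangular $r$-matrix
$$s+\Lambda=\sum_a x_a\otimes y_a .$$
Here $s$ is symmetric, invariant and possibly degenerate, and $\Lambda$ is skew. Let $\rho:\mathfrak g\to\mathfrak X(M)$ be a Poisson action of the resulting Lie bialgebra on $(M,\pi_M)$. Lu [Lu] associates with it a Lie algebroid $A_M\cong T^*M\oplus\mathfrak g$. Let $(N,\pi_N)$ be a second Poisson manifold with one of the following structures.

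**Case I.** A generalized dynamical $r$-matrix $(\sum_i X_i\otimes e_i,\ r)$ with the twist determined by $s$. It defines a Lie algebroid $A_N\cong T^*N\oplus\mathfrak g^*$ [LX1, LX2]. The coupled Poisson structure of X. Xu [Xu] on $M\times N$ is
$$\pi=\pi_M+\pi_N+\rho(\Lambda+r)-\sum_i\rho(e_i)\wedge X_i. \tag{I}$$

**Case II.** A second Poisson action $\rho'$ of the same Lie bialgebra, with Lu's algebroid $A_N$. The mixed product of Lu and Mouquin [LM] on $M\times N$ is
$$\pi=\pi_M+\pi_N+\sum_a\rho(y_a)\wedge\rho'(x_a). \tag{II}$$

A Poisson manifold $(P,\pi)$ is *integrable* if its cotangent Lie algebroid $T^*_\pi P$ is the Lie algebroid of a Lie groupoid. Equivalently, it has a symplectic groupoid.

**Theorem 1** (Álvarez [A, Thm. 1.1]). *In either case, if $A_M$ and $A_N$ are integrable, then $(M\times N,\pi)$ is integrable.*

### Previous work

Mouquin [Mo] constructed local symplectic groupoids over mixed products. The global result is due to Álvarez, whose proof is the only one I know. It has four steps.

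1. Express $T^*_\pi(M\times N)$ as an iterated fibred product, using a groupoid structure on the double of $\mathfrak g$.
2. Integrate the double to a Lie 2-group $D$, and show that the graph of its groupoid multiplication is 2-shifted lagrangian.
3. Integrate $A_M$ and $A_N$ to 2-shifted lagrangian morphisms into $D$. This uses a theorem of Álvarez, Bursztyn and Cueca [ABC, Cor. 3.13], which rests on a van Est theorem.
4. Check transversality and apply the composition theorem for shifted lagrangians [ABC, Thm. 3.23] twice.

### What is new

We show that steps 2–4 are unnecessary, and that step 1 can be replaced by a single linear condition with no groupoid structure on the double. Theorem 1 follows from an infinitesimal statement.

**Theorem 2.** *In either case, $T^*_\pi(M\times N)$ is isomorphic to a Lie subalgebroid of $A_M\times A_N$.*

The proof, in §3, is one short lemma and one computation for each case. The linear equations we arrive at also occur in [A, Props. 2.1 and 2.2]. We derive them from the definitions and use no result of [A].

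Theorem 1 is deduced in §4. The same argument weakens its hypothesis in Case II (Corollary 4). Section 5 is a supplement, not needed for Theorem 1, which recovers the explicit groupoid described in [A].

## 2. Definitions

We follow the conventions of [A]. Lie groupoids need not be Hausdorff, and their Lie algebroids are defined by right-invariant vector fields. We put $x\wedge y=x\otimes y-y\otimes x$. A 2-tensor acts on covectors by contraction in the first slot, and we write $\pi\alpha$, $\Lambda\xi$, $r\xi$ for the results. The map defined in this way by $s$ is $S:\mathfrak g^*\to\mathfrak g$.

**The $r$-matrix.** Let $(\operatorname{ad}^*_u\xi)(v)=-\xi([u,v])$. Invariance of $s$ can be written in either of the forms
$$S\operatorname{ad}^*_u\xi=[u,S\xi],\qquad \operatorname{ad}^*_{S\xi}\eta+\operatorname{ad}^*_{S\eta}\xi=0. \tag{1}$$
Put $R_\pm=\Lambda\pm S$, so that
$$R_+\xi=\sum_a\xi(x_a)\,y_a,\qquad R_-\xi=-\sum_a\xi(y_a)\,x_a. \tag{2}$$
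The classical Yang–Baxter equation, in its usual operator form, is
$$[R_\pm\xi,R_\pm\eta]=R_\pm[\xi,\eta]_*,\qquad\text{where }\ [\xi,\eta]_*=\operatorname{ad}^*_{\Lambda\xi}\eta-\operatorname{ad}^*_{\Lambda\eta}\xi. \tag{3}$$

**The double.** This is $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$, with the pairing $\langle(u,\xi),(v,\eta)\rangle=\xi(v)+\eta(u)$ and the bracket
$$[(u,\xi),(v,\eta)]=\big([u,v]+[S\xi,S\eta],\ \operatorname{ad}^*_u\eta-\operatorname{ad}^*_v\xi\big). \tag{4}$$
By (1), the maps $p_\pm(u,\xi)=u\pm S\xi$ are Lie algebra homomorphisms $\mathfrak d\to\mathfrak g$.

**The algebroids.** Let $P$ be a manifold and $\mathfrak q$ a Lie algebra with an invariant symmetric pairing. Sections $(V,\lambda,z)$ and $(V',\lambda',z')$ of $TP\oplus T^*P\oplus\mathfrak q$ have the pairing $\lambda(V')+\lambda'(V)+\langle z,z'\rangle$. Their Courant bracket is
$$\Big([V,V'],\ \ \mathcal L_V\lambda'-i_{V'}d\lambda+\langle dz,z'\rangle,\ \ [z,z']+V(z')-V'(z)\Big). \tag{5}$$

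A *Poisson action* is a homomorphism $\rho:\mathfrak g\to\mathfrak X(M)$ with $\mathcal L_{\rho u}\pi_M=-\rho([u,\Lambda])$. Its algebroid $A_M\subset TM\oplus T^*M\oplus\mathfrak d$ consists of the elements
$$\big(\pi_M\alpha+\rho u,\ \alpha,\ (u+\Lambda\xi,\xi)\big),\qquad \alpha\in T^*M,\quad u\in\mathfrak g,\quad \xi=-\rho^*\alpha. \tag{6}$$

A *generalized dynamical $r$-matrix* consists of vector fields $X_i$ on $N$, indexed by a basis $(e_i)$ of $\mathfrak g$, and a map $r:N\to\wedge^2\mathfrak g$. One requires that $\mathcal R=\pi_N+\sum_iX_i\wedge e_i+r$ satisfy $\frac12[\mathcal R,\mathcal R]=-\chi$ in the product algebroid $TN\times\mathfrak g$, where $\chi(\xi,\eta,\zeta)=\zeta([S\xi,S\eta])$. Put $b\beta=\sum_i\beta(X_i)e_i$. The algebroid $A_N\subset TN\oplus T^*N\oplus\mathfrak d$ consists of the elements
$$\big(\pi_N\beta-b^*\eta,\ \beta,\ (b\beta+r\eta,\eta)\big),\qquad \beta\in T^*N,\quad \eta\in\mathfrak g^*. \tag{7}$$

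These isotropic subbundles are, by definition, the Lie algebroids in Theorem 1. The bracket is (5), and the anchor is the first component.

## 3. Proof of Theorem 2

Put $P=M\times N$ and $\mathfrak q=\mathfrak d\oplus\mathfrak d$, with the sum of the two pairings. The product algebroid $A=A_M\times A_N$ is an isotropic subbundle of $TP\oplus T^*P\oplus\mathfrak q$.

Its bracket is again (5). This is clear for sections pulled back from the factors. It follows for all sections because (5) obeys the Leibniz rule in both arguments on an isotropic subbundle.

Write $\mu:A\to T^*P$ and $\varphi:A\to\mathfrak q$ for the second and third components. The following lemma is an elementary instance of the familiar reduction of Dirac structures.

**Lemma 3.** *Let $\mathfrak h\subset\mathfrak q$ be an isotropic Lie subalgebra, and put $C=\varphi^{-1}(\mathfrak h)\subset A$. Suppose that each $\lambda\in T^*P$ equals $\mu(c)$ for exactly one $c\in C$, and that this $c$ has anchor $\pi\lambda$. Then $C$ is a Lie subalgebroid of $A$, and $\mu:C\to T^*_\pi P$ is an isomorphism of Lie algebroids.*

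*Proof.* The bundle map $A\to\mathfrak q/\mathfrak h$ has kernel $C$, whose fibres all have dimension $\dim P$. So $C$ is a subbundle.

Take two sections $(\pi\lambda,\lambda,z)$ and $(\pi\lambda',\lambda',z')$ of $C$. The functions $z,z'$ and their derivatives take values in $\mathfrak h$. Since $\mathfrak h$ is a subalgebra, the third component of (5) lies in $\mathfrak h$. Thus $C$ is closed under the bracket.

Since $\mathfrak h$ is isotropic, $\langle dz,z'\rangle=0$. The second component of (5) is therefore $\mathcal L_{\pi\lambda}\lambda'-i_{\pi\lambda'}d\lambda$, which is the bracket of $T^*_\pi P$. ∎

It remains to choose $\mathfrak h$ in each case.

### Case I

By (4), the map $(v,\eta)\mapsto(v,-\eta)$ is an automorphism of $\mathfrak d$. It reverses the sign of the pairing. Its graph
$$\mathfrak h=\big\{\big((v,-\eta),(v,\eta)\big):\ v\in\mathfrak g,\ \eta\in\mathfrak g^*\big\} \tag{8}$$
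is therefore an isotropic subalgebra of $\mathfrak q$.

The pair of elements (6), (7) lies in $C$ exactly when
$$\eta=\rho^*\alpha,\qquad u=b\beta+(\Lambda+r)\rho^*\alpha .$$
So each covector $(\alpha,\beta)$ has a unique lift to $C$. The anchor of this lift is
$$\big(\pi_M\alpha+\rho\, b\beta+\rho\,(\Lambda+r)\rho^*\alpha,\ \ \pi_N\beta-b^*\rho^*\alpha\big).$$
This is the contraction of (I) with $(\alpha,\beta)$, so Lemma 3 applies.

### Case II

For $(z_1,z_2)\in\mathfrak q$, let $\xi,\eta$ be the $\mathfrak g^*$-components of $z_1,z_2$, and put $\zeta=\xi+\eta$. Define $\mathfrak h$ by the equations
$$p_+z_1=R_+\zeta,\qquad p_-z_2=R_-\zeta. \tag{9}$$
Equivalently,
$$z_1=(\Lambda\zeta+S\eta,\ \xi),\qquad z_2=(\Lambda\zeta-S\xi,\ \eta). \tag{10}$$
The subspace $\mathfrak h$ is isotropic, because
$$\tfrac12\langle z_1,z_1\rangle+\tfrac12\langle z_2,z_2\rangle=\zeta(\Lambda\zeta)+\xi(S\eta)-\eta(S\xi)=0.$$

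To see that $\mathfrak h$ is a subalgebra, take a second element $(z_1',z_2')\in\mathfrak h$. By (4) and (10), the $\mathfrak g^*$-components of $[z_1,z_1']$ and $[z_2,z_2']$ add up to
$$[\zeta,\zeta']_*+\big(\operatorname{ad}^*_{S\eta}\xi'+\operatorname{ad}^*_{S\xi'}\eta\big)-\big(\operatorname{ad}^*_{S\eta'}\xi+\operatorname{ad}^*_{S\xi}\eta'\big).$$
By (1), this equals $[\zeta,\zeta']_*$. Since $p_\pm$ are homomorphisms, (9) and (3) give
$$p_+[z_1,z_1']=R_+[\zeta,\zeta']_*,\qquad p_-[z_2,z_2']=R_-[\zeta,\zeta']_* .$$
So the bracket satisfies (9) and lies in $\mathfrak h$.

Now take elements (6) of $A_M$ and $A_N$, with parameters $(\alpha,u)$ and $(\beta,v)$. For this pair,
$$\xi=-\rho^*\alpha,\qquad \eta=-\rho'^*\beta,\qquad p_+z_1=u+R_+\xi,\qquad p_-z_2=v+R_-\eta .$$
Thus (9) says
$$u=R_+\eta,\qquad v=R_-\xi. \tag{11}$$
So each covector $(\alpha,\beta)$ has a unique lift to $C$. By (2), the anchor of this lift is
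$$\Big(\pi_M\alpha-\sum_a\beta(\rho'x_a)\,\rho y_a,\ \ \pi_N\beta+\sum_a\alpha(\rho y_a)\,\rho'x_a\Big).$$
This is the contraction of (II) with $(\alpha,\beta)$. Lemma 3 applies, and Theorem 2 is proved. ∎

## 4. Proof of Theorem 1

We use one basic fact of Lie theory [MM, Prop. 3.4]:

> *A Lie subalgebroid $C$ of an integrable Lie algebroid $A$ is integrable.*

Its proof is short, and we recall it for the case we need, where $C$ and $A$ have the same base $P$.

Let $\mathcal H\rightrightarrows P$ integrate $A$. The right translates of $C$ form an involutive distribution on $\mathcal H$, hence a foliation whose leaves lie in source fibres. Let $\mathcal G$ be the set of leafwise homotopy classes of paths that start at a unit. It is a manifold, being the preimage of $P\subset\mathcal H$ under the source map of the monodromy groupoid of the foliation.

Give a path $\gamma$ the source and target of its endpoint $\gamma(1)$. Define $\gamma'\gamma$ as $\gamma$ followed by the right translate $\gamma'\cdot\gamma(1)$. This makes $\mathcal G$ a Lie groupoid whose source fibres are universal covers of leaves. The morphism $\gamma\mapsto\gamma(1)$ identifies its Lie algebroid with $C$. (For $C=A$, this is the usual construction of the source-simply connected integration.)

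*Proof of Theorem 1.* If $\mathcal H_M$ and $\mathcal H_N$ integrate $A_M$ and $A_N$, then $\mathcal H_M\times\mathcal H_N$ integrates $A_M\times A_N$. By Theorem 2, $T^*_\pi(M\times N)$ is a Lie subalgebroid of this algebroid. Hence it is integrable. ∎

The equivalence of the two definitions of integrability is the classical theorem of Mackenzie and Xu [MX, §5]: a source-simply connected groupoid integrating $T^*_\pi P$ is a symplectic groupoid over $(P,\pi)$. Thus $\mathcal G$ itself is a symplectic groupoid for $\pi$.

Equation (11) shows that only part of each algebroid is used in Case II. Let $A_M^+\subset A_M$ be the subbundle defined by $u\in\operatorname{im}R_+$, and $A_N^-\subset A_N$ the one defined by $v\in\operatorname{im}R_-$. For the standard $r$-matrix on a split semisimple Lie algebra, these images are opposite Borel subalgebras.

**Corollary 4.** *The subbundles $A_M^+$ and $A_N^-$ are Lie subalgebroids. If they are integrable, so is the mixed product.*

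*Proof.* By (3), $\operatorname{im}R_+$ is a subalgebra of $\mathfrak g$. The element (6) belongs to $A_M^+$ exactly when its third component lies in the subalgebra $p_+^{-1}(\operatorname{im}R_+)$. This condition is preserved by (5). The same argument applies to $A_N^-$. Finally, $C\subset A_M^+\times A_N^-$ by (11). ∎

## 5. Supplement: the explicit symplectic groupoid

After stating his theorem, Álvarez describes a particular integration and a formula for its symplectic form. We verify both directly.

Let $\mathcal H=\mathcal H_M\times\mathcal H_N$, with both factors source-simply connected. Let $D$ be the simply connected group of $\mathfrak d$. By (5), $\varphi:A\to\mathfrak q$ is a Lie algebroid morphism. Lie's second theorem [MM, Prop. 3.5] integrates it to a groupoid morphism
$$\Phi=\Phi_M\times\Phi_N:\mathcal H\to D^2.$$

The formula in [A] is stated in terms of "lagrangian two-forms" on $\mathcal H_M$ and $\mathcal H_N$. These exist by [ABC, Cor. 3.13]. We take them as given, as [A] does, and use them only in part (b) below. By their definition, their sum $\varpi\in\Omega^2(\mathcal H)$ satisfies
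$$d\varpi=-\Phi^*\Theta,\qquad \operatorname{pr}_1^*\varpi+\operatorname{pr}_2^*\varpi-m^*\varpi=(\Phi\times\Phi)^*\Omega,\qquad \varpi(a,V)=\mu(a)(V). \tag{12}$$
The second identity holds on composable pairs, with $m$ the multiplication. The third holds at units, for $a\in A$ and $V\in TP$. In terms of the Maurer–Cartan forms of $D^2$,
$$\Theta=-\tfrac1{12}\langle\theta^L,[\theta^L,\theta^L]\rangle,\qquad \Omega=-\tfrac12\langle\operatorname{pr}_1^*\theta^L,\operatorname{pr}_2^*\theta^R\rangle .$$

**Proposition 5.** *Let $J:H\to D^2$ be any Lie group homomorphism whose derivative identifies $\operatorname{Lie}(H)$ with the subalgebra $\mathfrak h$ of §3. Put*
$$\mathcal K=\{(h,k)\in\mathcal H\times H:\ \Phi(h)=J(k)\}.$$

*(a) $\mathcal K$ is a Lie groupoid over $P$ with Lie algebroid $T^*_\pi P$.*

*(b) The pullback $\omega$ to $\mathcal K$ of any two-form $\varpi$ satisfying (12) makes $\mathcal K$ a symplectic groupoid over $(P,\pi)$.*

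*Proof.* Write $\mathsf s,\mathsf t$ for source and target, and use a dot for right translation.

(a) For $x\in P$, both $A_x/C_x$ and $\mathfrak q/\mathfrak h$ have dimension $2\dim\mathfrak g$. Hence $\varphi(A_x)+\mathfrak h=\mathfrak q$.

Put $F(h,k)=J(k)^{-1}\Phi(h)$, so that $\mathcal K=F^{-1}(1)$. At a point $(h,k)\in\mathcal K$,
$$dF(a\cdot h,\ y\cdot k)=\operatorname{Ad}_{J(k)^{-1}}\big(\varphi(a)-y\big),\qquad a\in A_{\mathsf t(h)},\ y\in\mathfrak h .$$
So $dF$ is surjective already on the tangent space of the source fibre. Therefore $\mathcal K$ is a submanifold on which $\mathsf s$ is a submersion. It is also a subgroupoid of $\mathcal H\times H$ containing all units. Its Lie algebroid is $\{(a,y):\varphi(a)=y\}\cong C\cong T^*_\pi P$.

(b) The forms $J^*\theta^L$ and $J^*\theta^R$ take values in the isotropic subalgebra $\mathfrak h$. Hence $J^*\Theta=0$ and $(J\times J)^*\Omega=0$. By (12), $\omega$ is closed and multiplicative.

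Nondegeneracy follows by a standard argument (compare [BCWZ]). Let $g\in\mathcal K$, $w\in T_g\mathcal K$ and $c\in C_{\mathsf t(g)}$. Evaluate the multiplicativity identity at $(1_{\mathsf t(g)},g)$ on the vectors $(c,0)$ and $(d\mathsf t\,w,w)$. This gives
$$\omega(c\cdot g,\ w)=\mu(c)(d\mathsf t\,w). \tag{13}$$
Pulling the multiplicativity identity back along $x\mapsto(1_x,1_x)$ and along $g\mapsto(g,g^{-1})$ shows that inversion sends $\omega$ to $-\omega$.

Suppose $w\in\ker\omega$. Since $\mu:C\to T^*P$ is onto, (13) gives $d\mathsf t\,w=0$. Applying inversion gives $d\mathsf s\,w=0$, so $w=c\cdot g$ for some $c\in C$. Then (13) gives $\mu(c)=0$, and hence $w=0$. Thus $\omega$ is symplectic.

Finally, (13) shows that the vector $w$ with $i_w\omega=\mathsf t^*\lambda$ is $c\cdot g$, where $\mu(c)=\lambda$. Its image under $d\mathsf t$ is the anchor of $c$, namely $\pi\lambda$. So $\mathsf t$ is a Poisson map. ∎

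Part (a) is a second proof of Theorem 1. It uses Lie's second theorem in place of the fact recalled in §4.

**Álvarez's groupoid is a special case.** His description uses a groupoid structure $D\rightrightarrows G$, where $\operatorname{Lie}(G)=\mathfrak g$. Its source, target and multiplication $m_D$ are group homomorphisms, with derivatives $p_-$, $p_+$ and $(z_1,z_2)\mapsto z_1+z_2-(p_-z_1,0)$. He also takes a homomorphism $J_L:L\to D$ integrating the inclusion of a subalgebra $\mathfrak l\subset\mathfrak d$. In Case I, $\mathfrak l=\mathfrak g\oplus0$. In Case II, $\mathfrak l=\{(\Lambda\zeta,\zeta):\zeta\in\mathfrak g^*\}$.

His groupoid consists of the triples $(h_M,h_N,\ell)$ with $m_D(\Phi_Mh_M,\Phi_Nh_N)=J_L(\ell)$. This is $\mathcal K$ for the closed subgroup
$$H=\{(d_1,d_2,\ell)\in D^2\times L:\ d_1,d_2\text{ are composable and }m_D(d_1,d_2)=J_L(\ell)\},$$
with $J(d_1,d_2,\ell)=(d_1,d_2)$.

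To compute $\operatorname{Lie}(H)$, note that the composable pairs in $\mathfrak d$ are those of the form
$$z_1=(w+S\eta,\ \xi),\qquad z_2=(w-S\xi,\ \eta),\qquad w\in\mathfrak g,$$
and that their product is $(w,\xi+\eta)$. Requiring this product to lie in $\mathfrak l$ gives exactly (8) in Case I and (10) in Case II. Hence $J$ identifies $\operatorname{Lie}(H)$ with $\mathfrak h$, and Proposition 5 yields the groupoid and the symplectic form of [A].
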